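\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\la}{\lambda}
\newcommand{\fy}{\varphi}
\DeclareMathOperator{\arctanh}{arctanh}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Spacetime bounds for wave maps on the hyperbolic plane]{Spacetime bounds and soliton resolution for equivariant wave maps between hyperbolic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $k$-equivariant wave maps $\R\times\Hp^2\to\Hp^2$ of arbitrary finite energy. The harmonic maps in this class form a family $P_\la$, $0\le\la<1$. For $k=1$, Lawrie, Oh and Shahshahani conjectured that every solution scatters to the harmonic map with the same endpoint, and proved this for $\la\le0.57716$. We prove it for $\la\le e^{-1/100}=0.99004\ldots$ and every $k\ge1$. We also show that the critical scattering norm is at most a constant times the square root of the energy in excess of that of $P_\la$. For the remaining $\la$ the conjecture is left open, but we obtain a one-sided criterion for scattering and a basin of attraction whose size is independent of $\la$. The proofs rest on Morawetz estimates and use no concentration compactness.
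\end{abstract}

\maketitle

\section{Introduction}

This article concerns the long time behavior of equivariant wave maps $U:\R\times\Hp^2\to\Hp^2$. Fix an integer $k\ge1$ and use geodesic polar coordinates on both copies of the hyperbolic plane. For maps of the form $U(t,r,\omega)=(\psi(t,r),k\omega)$, the wave map system becomes
\begin{equation}\label{wm}
\psi_{tt}-\psi_{rr}-\coth r\,\psi_r+\frac{k^2\sinh2\psi}{2\sinh^2r}=0,\qquad \vec\psi(0)=(\psi_0,\psi_1),
\end{equation}
where $\vec\psi=(\psi,\psi_t)$. The energy is
\[
\E(\vec\psi)=\frac12\int_0^\infty\Big(\psi_t^2+\psi_r^2+\frac{k^2\sinh^2\psi}{\sinh^2r}\Big)\sinh r\,dr .
\]
If the energy is finite, then $\psi_0(0)=0$ and $\psi_0$ has a finite limit at infinity. After a change of sign, the data therefore belong to one of the classes
\[
\E_\la=\{(\psi_0,\psi_1):\ \E(\psi_0,\psi_1)<\infty,\ \psi_0(\infty)=2\arctanh\la\},\qquad0\le\la<1 .
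\]
The minimizer of the energy in $\E_\la$ is the harmonic map
\[
P_\la(r)=2\arctanh\big(\la\tanh^k(r/2)\big),\qquad\E(P_\la,0)=\frac{2k\la^2}{1-\la^2}.
\]
We call $\D=\E(\vec\psi)-\E(P_\la,0)$ the \emph{excess energy}.

Throughout, $S=\sinh r$, and $L^2=L^2((0,\infty),S\,dr)$ has inner product $\langle\cdot,\cdot\rangle$. Let $H$ be the completion of $C_c^\infty(0,\infty)$ in the norm
\[
\|\phi\|_H^2=\int_0^\infty\Big(\phi_r^2+\frac{k^2\phi^2}{S^2}\Big)S\,dr ,
\]
and let $\HH=H\times L^2$. Then $\E_\la=(P_\la,0)+\HH$. A \emph{free wave} is a solution $\vec\phi\in C(\R;\HH)$ of $\phi_{tt}+\LL\phi=0$, where $\LL=-\partial_r^2-\coth r\,\partial_r+k^2/S^2$. A solution of \eqref{wm} \emph{scatters to $P_\la$} as $t\to\pm\infty$ if there are free waves $\phi^\pm$ with
\[
\lim_{t\to\pm\infty}\|\vec\psi(t)-(P_\la,0)-\vec\phi^{\pm}(t)\|_\HH=0 .
\]

The case $k=1$ was studied by Lawrie, Oh and Shahshahani. In \cite{LOS1} they proved that small perturbations of each $P_\la$ scatter. In \cite{LOS3} they obtained global regularity for large data by adapting the bubbling argument of Struwe \cite{Struwe}, and they proposed the following.

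\begin{conj}[Soliton resolution \cite{LOS3}]\label{conj}
Let $k=1$ and $0\le\la<1$. Every solution of \eqref{wm} with data in $\E_\la$ is global and scatters to $P_\la$ in both time directions.
\end{conj}

The main theorem of \cite{LOS3} verifies the conjecture for $\la\le0.57716\ldots$. Its proof combines a Morawetz estimate for $\psi-P_\la$ with the Kenig--Merle method \cite{KM} and the profile decomposition of \cite{LOS2}. Later work of Li, Ma and Zhao \cite{LMZ} and of Li \cite{Li} proves stability of harmonic maps without symmetry, for small perturbations. To our knowledge, the range in \cite{LOS3} has remained the best one for large data.

To state our results, set
\[
M(\phi)=\int_0^\infty\phi^2\,\frac{\cosh r}{S^2}\,dr,\qquad
\|\phi\|_{Z(I)}=\Big(\int_I\big\|S^{-2}\phi(t)^3\big\|_{L^2}\,dt\Big)^{1/3}.
\]
Up to a constant, $\|\phi\|_{Z(I)}$ is the norm of $\phi/S$ in $L^3_t(I;L^6(\Hp^4))$, which is the scattering norm of \cite{LOS1,LOS3}. By a \emph{solution} on $I$ we mean one with $\vec\psi-(P_\la,0)\in C(I;\HH)$ and $\psi-P_\la\in Z(I')$ for every compact $I'\subset I$.

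\begin{thm}\label{main}
Let $k\ge1$ and $0\le\la\le\Lambda:=e^{-1/100}=0.99004\ldots$. For all data in $\E_\la$, the solution of \eqref{wm} is global and scatters to $P_\la$ as $t\to\pm\infty$. Moreover,
\begin{equation}\label{bounds}
\int_\R M(\psi(t)-P_\la)\,dt\le C\D,\qquad\|\psi-P_\la\|_{Z(\R)}\le C\D^{1/2},
\end{equation}
where $C$ depends only on $k$ and $\la$.
\end{thm}

We do not settle Conjecture~\ref{conj} for $\Lambda<\la<1$. The next theorem is what we can prove with no restriction on $\la$.

\begin{thm}\label{all}
There is an absolute constant $\delta_0>0$ such that the following holds for all $k\ge1$, all $0\le\la<1$ and all data in $\E_\la$.
\begin{enumerate}
\item Equation \eqref{wm} has a unique global solution. On every bounded interval $I$,
\[
\int_IM(\psi(t)-P_\la)\,dt\le C(k,\la)\,(\D+|I|).
\]
\item If $\psi(t,r)\ge P_\la(r)-\delta_0e^{-r/2}$ for all $r>0$ and all $t\ge t_0$, for some $t_0$, then $\psi$ scatters to $P_\la$ as $t\to+\infty$.
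\item If $\D\le\delta_0^2/18$, then $\psi$ scatters to $P_\la$ as $t\to\pm\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
For $k=1$, the harmonic maps covered by \cite{LOS3} have energy less than $1$, while those covered by Theorem~\ref{main} have energy up to $2/(e^{1/50}-1)>99$. Neither result restricts the energy of the perturbation. The argument of \cite{LOS3} is by contradiction and gives no explicit bound on the scattering norm. The bounds \eqref{bounds} have the same form as those for free waves.
\end{rem}

\begin{rem}
By Theorem~\ref{all}(1), the long time average of $M(\psi-P_\la)$ is bounded independently of the data. Tao \cite{Tao} found a similar phenomenon for defocusing Schr\"odinger equations with a potential.
\end{rem}

\subsection{Outline of the paper}
In Section~\ref{s:global} we use the classical multiplier of Morawetz \cite{Mor}, which here is $\partial_r+\frac12\coth r$. It controls $M(\psi-P_\la)$ up to an error on a compact annulus. An interpolation inequality then controls the $Z$ norm. This gives global existence and replaces concentration compactness.

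In Section~\ref{s:scat} we bound the error with a second multiplier. As in \cite{LOS3}, we apply it to $\psi-P_\la$ and treat the two signs of this function separately. The gain in $\la$ has three sources.
\begin{itemize}
\item The multiplier grows exponentially over a long interval before leveling off.
\item The gradient term, which is discarded in \cite{LOS3}, is kept and written as a square. Substitutions of this type are familiar from the virial estimates of Kowalczyk, Martel and Mu\~noz \cite{KMM}.
\item Where $\psi<P_\la$, only a quarter of the unfavorable nonlinear term is integrated by parts. The rest is absorbed by that square.
\end{itemize}

\section{Estimates near the origin and global regularity}\label{s:global}

Unless stated otherwise, constants depend only on $k$ and $\la$. Write $P=P_\la$ and $\fy=\psi-P$. Functions $\phi\in H$ vanish at $0$ and at $\infty$, and they satisfy
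\begin{equation}\label{basic}
\|\phi\|_{L^2}\le2\|\phi_r\|_{L^2},\qquad e^r\phi(r)^2\le9\|\phi\|_H^2 .
\end{equation}
The first bound follows from $\int\phi^2\cosh r\,dr=-2\int\phi\phi_rS\,dr$. For the second, the inequality $\phi(r)^2\le2\int_r^\infty|\phi\phi_r|$ gives $\phi^2\le\|\phi\|_H^2$ and $S\phi^2\le4\|\phi\|_H^2$, and we have $e^r\le1+2S$.

Equation \eqref{wm} is equivalent to
\begin{equation}\label{pert}
\fy_{tt}+\LL\fy=-N(\fy),\qquad N(\fy)=\frac{k^2(F-\fy)}{S^2},
\end{equation}
where $F=\frac12(\sinh(2P+2\fy)-\sinh2P)$. Define
\[
X(z)=\int_0^1(1-\theta)e^{\theta z}\,d\theta,\qquad Y(z)=\int_0^1\theta e^{\theta z}\,d\theta,
\]
and put $X_\pm=X(\pm2\fy)$, $Y_\pm=Y(\pm2\fy)$. Then $F=F_++F_-$ and $F_\pm=\partial_\fy V_\pm$, where
\begin{equation}\label{FV}
F_\pm=\tfrac12e^{\pm2P}(X_\pm+Y_\pm)\,\fy,\qquad V_\pm=\tfrac12e^{\pm2P}X_\pm\,\fy^2 .
\end{equation}
The sum $V=V_++V_-=\fy^2\int_0^1(1-\theta)\cosh(2P+2\theta\fy)\,d\theta$ is at least $\fy^2/2$. Expanding the energy about its critical point $P$ gives
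\begin{equation}\label{excess}
\D=\int_0^\infty\Big(\frac{\fy_t^2+\fy_r^2}{2}+\frac{k^2V}{S^2}\Big)S\,dr\ge\frac12\|\vec\fy\|_\HH^2 .
\end{equation}

\begin{lem}\label{XY}
The positive functions $X$ and $Y$ have the following properties.
\begin{enumerate}
\item If $z\ge0$, then $Y\ge X\ge\frac12$. As $z\to+\infty$, both $X$ and $Y/X$ tend to $\infty$.
\item If $z\le0$, then $(1+z)X\le Y\le X\le\frac12$ and $(X+Y)^2\le2Y$.
\item $X(z)X(-z)\ge\frac14$ for all $z$.
\end{enumerate}
\end{lem}

\begin{proof}
The difference $Y-X=\int_0^1(2\theta-1)e^{\theta z}d\theta$ has the sign of $z$, and so does $X-\frac12$. The limits follow from $X=(e^z-1-z)/z^2$ and $X+Y=(e^z-1)/z$. By the same formulas, $(X+Y)^2\le2Y$ at $z=-s<0$ is equivalent to $s\le\sinh s$. For $z\le0$ we also have $Y\ge e^z/2\ge e^zX\ge(1+z)X$. Part (3) is the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{interp}
For $\phi\in H$ we have $\|S^{-2}\phi^3\|_{L^2}\le4\|\phi\|_HM(\phi)$.
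\end{lem}

\begin{proof}
First suppose that $\phi$ vanishes near $0$, so that $\Theta=\int\phi^6S^{-3}dr$ is finite. Since $S$ is increasing,
\[
\frac{\phi(r)^4}{\sinh r}\le4\int_0^r\frac{|\phi^3\phi_r|}{S}\le4\Theta^{1/2}\|\phi\|_H .
\]
Hence $\Theta\le\sup(\phi^4/S)\,M(\phi)\le4\Theta^{1/2}\|\phi\|_HM(\phi)$. For general $\phi$, apply this to $\min(1,(nr-1)_+)\phi$, which tends to $\phi$ in $H$, and use monotone convergence.
\end{proof}

Let $\A=\partial_r+\frac12\coth r$. By \eqref{basic}, $\A$ is bounded from $H$ to $L^2$.

\begin{lem}\label{linear}
Let $I=[t_0,t_1]$ and $g\in L^1(I;L^2)$, and let $\vec\phi\in C(I;\HH)$ solve $\phi_{tt}+\LL\phi=g$. Then
\begin{equation}\label{id0}
\int_I\Big(\big(k^2-\tfrac14\big)M(\phi)-\langle g,\A\phi\rangle\Big)dt=-\langle\phi_t,\A\phi\rangle\Big|_{t_0}^{t_1},
\end{equation}
and
\begin{equation}\label{str}
\|\vec\phi\|_{L^\infty(I;\HH)}+\|\phi\|_{Z(I)}\lesssim\|\vec\phi(t_0)\|_\HH+\|g\|_{L^1(I;L^2)} .
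\end{equation}
\end{lem}

\begin{proof}
Call $\phi$ \emph{regular} if its data and $g$ are smooth and compactly supported in $\{r>0\}$. In that case $\phi e^{ik\omega}$ is a smooth solution of an inhomogeneous wave equation on $I\times\Hp^2$. So $\phi$ vanishes for large $r$, and near $0$ we have $\phi,\phi_t=O(r)$ and $\phi_r=O(1)$. The function $h=S^{1/2}\phi$ satisfies
\[
h_{tt}-h_{rr}+\Big(\frac14+\frac{k^2-\frac14}{S^2}\Big)h=S^{1/2}g,\qquad h_r=S^{1/2}\A\phi .
\]
Multiplying by $h_r$ and integrating gives \eqref{id0}, with no boundary terms in $r$.

By \eqref{id0} and the energy inequality, $(\int_IM(\phi)\,dt)^{1/2}$ is controlled by the right side of \eqref{str}. Applying this to differences, we extend both this bound and \eqref{id0} to all solutions by density. Lemma~\ref{interp} then gives \eqref{str}.
\end{proof}

\begin{prop}[Local Cauchy theory]\label{local}
For all data in $\E_\la$ there is a unique maximal solution of \eqref{wm}, defined on an open interval $(T_-,T_+)\ni0$. Its energy is conserved. If $T_+<\infty$, then $\|\fy\|_{Z([0,T_+))}=\infty$, and likewise for $T_-$.
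\end{prop}

\begin{proof}
We have $\partial_\fy(F-\fy)=2\sinh^2(P+\fy)$ and $P\lesssim\tanh r$. So if $\|\fy\|_H,\|\tilde\fy\|_H\le R$, then \eqref{basic} gives
\begin{equation}\label{Nbound}
|N(\fy)-N(\tilde\fy)|\le C_R\Big(\frac{\fy^2+\tilde\fy^2}{S^2}+\frac1{\cosh^2r}\Big)|\fy-\tilde\fy| .
\end{equation}
By H\"older's inequality, on an interval $I$,
\[
\|N(\fy)-N(\tilde\fy)\|_{L^1L^2}\le C_R\big(\|\fy\|_Z^2+\|\tilde\fy\|_Z^2\big)\|\fy-\tilde\fy\|_Z+C_R|I|\,\|\fy-\tilde\fy\|_{L^\infty H}.
\]
Take $R=\|\vec\fy(0)\|_\HH+1$ and $\delta>0$ small in terms of $R$. Choose $I$ so that $|I|\le\delta^2$ and the free wave with data $\vec\fy(0)$ has $Z(I)$ norm at most $\delta$. By \eqref{str}, the Duhamel map is a contraction on $\{\|\vec\fy\|_{C(I;\HH)}\le R,\ \|\fy\|_{Z(I)}\le2\delta\}$. The same estimate on short intervals gives uniqueness.

Since $N(\fy)\in L^1_{\rm loc}L^2$, the change in $\frac12\|\vec\fy\|_\HH^2$ over a time interval is $-\int\langle N,\fy_t\rangle dt$. By the chain rule and Fubini's theorem, the change in $k^2\int(V-\fy^2/2)S^{-1}dr$ is $\int\langle N,\fy_t\rangle dt$. Thus $\D$ is conserved, and $\|\vec\fy\|_\HH$ is bounded by \eqref{excess}.

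Finally, suppose that $T_+$ and $\|\fy\|_{Z([0,T_+))}$ are finite. Then $N\in L^1([0,T_+);L^2)$, so $\vec\fy(t)$ converges in $\HH$ as $t\to T_+$. The solution then extends, contrary to maximality.
\end{proof}

\begin{prop}\label{origin}
Let $0\le\la<1$. There is a compact set $K\subset(0,\infty)$, depending only on $k$ and $\la$, such that every solution on a compact interval $I$ satisfies
\begin{equation}\label{mor0}
\int_IM(\fy)\,dt\lesssim\D+\int_I\int_K\min(\fy^2,1)\,dr\,dt .
\end{equation}
\end{prop}

\begin{proof}
Apply \eqref{id0} with $g=-N$. Its right side is $O(\D)$, and $M(\fy(t))<\infty$ for almost every $t$. Fix such a $t$. In $\langle N,\A\fy\rangle$ we substitute
\[
(F-\fy)\fy_r=\frac{d}{dr}\Big(V-\frac{\fy^2}2\Big)-2P_r(V_+-V_-)
\]
and integrate by parts. There is no boundary term, because $M(\fy)<\infty$ forces $\fy^2/S\to0$ along a sequence $r\to0$. With $\varpi=P_r\tanh r=k\sinh P/\cosh r$, the result is
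\begin{gather*}
\big(k^2-\tfrac14\big)M(\fy)+\langle N,\A\fy\rangle=\int_0^\infty\big(k^2\Gamma-\tfrac14\big)\fy^2\,\frac{\cosh r}{S^2}\,dr,\\
\Gamma=\frac12\sum_\pm e^{\pm2P}\Big(\frac12Y_\pm+\Big(\frac32\mp2\varpi\Big)X_\pm\Big).
\end{gather*}
The set $K=\{r:\varpi(r)\ge\frac14\}$ is compact in $(0,\infty)$. Outside $K$,
\[
\Gamma\ge\int_0^1\Big(1-\frac\theta2\Big)\cosh(2P+2\theta\fy)\,d\theta\ge\frac34 .
\]
On $K$, the function $\Gamma$ is continuous in $(r,\fy)$. By Lemma~\ref{XY} it tends to $+\infty$ as $|\fy|\to\infty$, uniformly in $r\in K$. Hence $(k^2\Gamma-\frac14)\fy^2\ge\frac12\fy^2-C\mathbf 1_K\min(\fy^2,1)$, which proves \eqref{mor0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}(1)]
The estimate on $\int_IM\,dt$ follows from \eqref{mor0}. By Lemma~\ref{interp} and \eqref{excess}, it implies $\|\fy\|_{Z(I)}^3\lesssim\D^{1/2}(\D+|I|)$. Proposition~\ref{local} then shows that the solution is global.
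\end{proof}

\section{Scattering at large energy}\label{s:scat}

It remains to bound the last term in \eqref{mor0} uniformly in $I$, and to deduce scattering from that bound.

\subsection{Reduction to a problem on the line}
Set
\[
\xi=k\log\coth(r/2),\qquad x=-\log\xi\in\R,\qquad u=e^{x/2}\fy .
\]
Thus $\xi=e^{-x}$, the variable $x$ increases with $r$, and $S\partial_r=-k\partial_\xi$. Note that $\xi=2k\arctanh(e^{-r})\ge e^{-r}$. Primes denote derivatives in $x$. Equation \eqref{pert} becomes
\begin{equation}\label{line}
mu_{tt}-u_{xx}+\tfrac14u+\xi^{3/2}F=0,\qquad m=\frac{\xi^2S^2}{k^2},
\end{equation}
and
\begin{equation}\label{norm}
\|\vec\fy\|_\HH^2=k\int_\R\big(mu_t^2+u_x^2+\tfrac14u^2+\xi^2u^2\big)\,dx .
\end{equation}
With $\sigma=\xi/k$ we have $\sinh\sigma=1/S$ and $\tanh\sigma=1/\cosh r$. Hence $m=(\sigma/\sinh\sigma)^2\le1$. Since $\sigma\ge\tanh\sigma+\frac13\tanh^3\sigma$,
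\begin{equation}\label{mprime}
\frac{m'}{2m}=\sigma\coth\sigma-1\ge\frac1{3\cosh^2r}.
\end{equation}

Write $\la=e^{-\epsilon}$ with $0<\epsilon\le\infty$. Then $e^P=\coth\frac{\xi+\epsilon}2$, so $k$ enters \eqref{line} only through $m$. We will use the functions
\[
p=P'=\frac{\xi}{\sinh(\xi+\epsilon)},\qquad Q=\tfrac12\xi e^P .
\]
Because $\sinh s\ge s$ and $\coth^2s\le1+s^{-2}$ for $s>0$, they satisfy
\begin{equation}\label{pQ}
0\le p\le\min\Big(\frac\xi{\sinh\xi},\frac\xi{\xi+\epsilon}\Big),\qquad Q^2\le\Big(\frac\xi{\xi+\epsilon}\Big)^2+\frac{\xi^2}4 .
\end{equation}

Let $a(x)\ge0$ be a $C^1$ function with Lipschitz derivative, and put $\B=a\partial_x+\frac12a'$. Let $\phi$ be a regular solution of $\phi_{tt}+\LL\phi=g$, and for the moment let $u=e^{x/2}\phi$. Then
\[
mu_{tt}-u_{xx}+\tfrac14u+\xi^2u=me^{x/2}g .
\]
The functions $u,u_t,u_x$ vanish for large $x$ and decay faster than any exponential as $x\to-\infty$. Multiplying by $\B u$ and integrating by parts, we find
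\begin{equation}\label{id1}
-\frac d{dt}\int mu_t\,\B u\,dx=\int\Big(\tfrac12m'au_t^2+a'u_x^2+\tfrac12a''uu_x+\big(\xi^2u-me^{x/2}g\big)\B u\Big)dx .
\end{equation}

First take $a=1$ and $g=0$. We have $\int\xi^2uu_x\,dx=\int\xi^2u^2dx\ge0$ and $kmu_t^2\,dx=\phi_t^2S\,dr$. So \eqref{norm}, \eqref{mprime} and density show that every free wave satisfies
\begin{equation}\label{led}
\int_\R\Big\|\frac{\phi_t(t)}{\cosh r}\Big\|_{L^2}^2dt\lesssim\|\vec\phi(0)\|_\HH^2 .
\end{equation}

\subsection{The Morawetz estimate}
For the nonlinear equation we choose
\begin{equation}\label{adef}
a(x)=\begin{cases}e^{\tau},&\tau\le0,\\[2pt]1+\dfrac{100\tau}{100+\tau},&\tau\ge0,\end{cases}
\qquad\text{where }\tau=x-x_1,\quad x_1=\frac{149}{51}.
\end{equation}
Put $\beta=a'/a$. Then $\beta=1$ for $x\le x_1$, and $0<\beta\le1$ everywhere. For $\fy\in H$ and $u=e^{x/2}\fy$, define
\[
J(\fy)=\int_\R\Big(a'u_x^2+\tfrac12a''uu_x+\xi^{3/2}F\,\B u\Big)dx .
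\]
Integrate \eqref{id1} over a compact interval $I$ and drop the nonnegative term $\frac12m'au_t^2$. Since $a+|a'|+|a''|\lesssim\min(1,e^x)$, \eqref{norm} shows that each remaining term is continuous in $(\vec\phi,g)\in C(I;\HH)\times L^1(I;L^2)$. The resulting inequality thus extends by density to $\phi=\fy$ and $g=-N(\fy)$. So every solution of \eqref{wm} satisfies
\begin{equation}\label{Jbound}
\int_IJ(\fy(t))\,dt\lesssim\D .
\end{equation}

\begin{prop}\label{coercive}
There is an absolute constant $\delta_0>0$ with the following property. Let $\fy\in H$, and assume that either
\begin{equation}\label{hyp}
\la\le\Lambda\qquad\text{or}\qquad\fy(r)\ge-\delta_0e^{-r/2}\ \text{ for all }r>0 .
\end{equation}
Then $J(\fy)\ge c\int_K\fy^2\,dr$ for every compact $K\subset(0,\infty)$, where $c=c(k,\la,K)>0$.
\end{prop}

\begin{proof}
We have $J(\fy)=J(\max(\fy,0))+J(\min(\fy,0))$, so we may assume that $\fy$ has one sign. Call a function of $x$ a \emph{positive weight} if it is independent of $\fy$ and has a positive lower bound on each compact set. It suffices to prove $J(\fy)\ge\int wu^2dx$ for a positive weight $w$.

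We first complete the square in the quadratic part. Set
\begin{equation}\label{ydef}
y=\begin{cases}(1+2\xi)/3,&x\le0,\\1/(1+x),&0\le x\le x_1,\\\beta/2+1/(100+\tau),&x>x_1,\end{cases}
\end{equation}
and
\[
\gamma=y-\tfrac12\beta,\qquad\zeta=u_x-\gamma u,\qquad\nu=a'\gamma+\tfrac14a'',\qquad\kappa=\nu'+a'\gamma^2 .
\]
Then $\B u=a(\zeta+yu)$ and
\[
a'u_x^2+\tfrac12a''uu_x=a'\zeta^2+(\nu u^2)'-\kappa u^2 .
\]
For $x<x_1$ we have $\nu=a(y-\frac14)$ and $\kappa=a(y'+y^2)$. For $x>x_1$ we have $a''=-2a'\gamma$ and $\gamma'=-\gamma^2$, so $\nu=\frac12a'\gamma$. Both one-sided limits of $\nu$ at $x_1$ equal $\frac1{200}$. Thus $\nu$ is continuous and bounded, and $(\nu u^2)'$ integrates to zero. Moreover,
\begin{equation}\label{kappa}
\kappa=\begin{cases}\frac19a(4\xi^2-2\xi+1)\le\frac49a\xi^2,&x<0,\\0,&0<x<x_1,\\-\frac12a'\gamma^2=-5000(100+\tau)^{-4},&x>x_1 .\end{cases}
\end{equation}
Writing $T_\pm=\xi^{3/2}F_\pm\B u$, we obtain
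\begin{equation}\label{J1}
J(\fy)=\int_\R\big(a'\zeta^2-\kappa u^2+T_++T_-\big)\,dx .
\end{equation}

Next, $T_\pm=a\xi F_\pm(\fy_x+\frac{1+\beta}2\fy)$. The functions $W_\pm=a\xi V_\pm$ are nonnegative, vanish at $\pm\infty$, and satisfy $W_\pm'=a\xi\big(F_\pm\fy_x+(\beta-1\pm2p)V_\pm\big)$. By \eqref{FV},
\begin{equation}\label{T}
T_\pm=W_\pm'+\tfrac12a\xi^2e^{\pm2P}R_\pm u^2,\qquad R_\pm=\frac{1+\beta}2Y_\pm+\Big(\frac{3-\beta}2\mp2p\Big)X_\pm .
\end{equation}
Consequently
\begin{equation}\label{J2}
J(\fy)\ge\int_\R\Omega u^2\,dx,\qquad\Omega=\tfrac12a\xi^2\big(e^{2P}R_++e^{-2P}R_-\big)-\kappa .
\end{equation}

On $x<0$ we have $\beta=1$ and $p\le1/\sinh1<0.851$. There we will use the following consequence of \eqref{kappa}, Lemma~\ref{XY}(3) and the arithmetic-geometric mean inequality:
\begin{equation}\label{inner}
\text{if }R_\pm\ge s_\pm X_\pm\text{ with }s_\pm>0,\ s_+s_-\ge\tfrac45,\quad\text{then }\Omega\ge\Big(\frac1{\sqrt5}-\frac49\Big)a\xi^2>0 .
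\end{equation}

\medskip\noindent{\bf Case 1: $\fy\ge0$.}
By Lemma~\ref{XY}(1), $R_+\ge2(1-p)X_+\ge1-p$. Also $R_-\ge(1+2p)X_-$. The concave function $2(1-p)(1+2p)$ exceeds $\frac45$ at $p=0$ and at $p=0.851$, so \eqref{inner} applies on $x<0$. On $x>0$ we have $\kappa\le0$, and hence $\Omega\ge\frac12a\xi^2(1-\xi/\sinh\xi)$. Thus $\Omega$ is bounded below by a positive weight.

\medskip
In the remaining two cases $\fy\le0$, and Lemma~\ref{XY}(1) gives
\begin{equation}\label{Rminus}
R_-\ge2(1+p)X_-\ge1 .
\end{equation}

\medskip\noindent{\bf Case 2: $-\delta_0e^{-r/2}\le\fy\le0$.}
Here $|\fy|\le\delta_0\min(1,e^{-x/2})$, and Lemma~\ref{XY}(2) gives $R_+\ge2(1-p-|\fy|)X_+$. Take $\delta_0\le\frac1{100}$. On $x<0$,
\[
4(1-p-\delta_0)(1+p)\ge4(1-0.851^2)-8\delta_0>\tfrac45,
\]
so \eqref{inner} applies. On $x>0$ we have $R_+\ge-\delta_0e^{-x/2}$, $a\le101$, $Q^2\le\frac54$ and $e^{-P}\ge\tanh(\xi/2)$. Therefore
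\[
\Omega\ge\tfrac12a\xi^2\tanh^2(\xi/2)-\kappa-253\,\delta_0e^{-x/2}.
\]
By \eqref{kappa}, the first two terms together are at least $c_0e^{-x/2}$ for an absolute constant $c_0>0$. Fixing $\delta_0<c_0/253$ completes this case.

\medskip\noindent{\bf Case 3: $\fy\le0$ and $\la\le\Lambda$.}
Let $x_0=-\log3$. For $x<x_0$ we have $p\le3/\sinh3<\frac3{10}$, so $R_+\ge\frac25X_+$. For $x>x_0$ we apply \eqref{T} only to $\frac14T_+$. The remainder is
\[
\tfrac34T_+=\tfrac32aQ^2(X_++Y_+)\,u\,(\zeta+yu).
\]
Minimizing over $\zeta$ and using $(X_++Y_+)^2\le2Y_+$, we get
\[
a'\zeta^2+\tfrac32aQ^2(X_++Y_+)u\zeta\ge-\frac{9aQ^4}{16\beta}(X_++Y_+)^2u^2\ge-\frac{9aQ^4}{8\beta}Y_+u^2 .
\]
Hence $a'\zeta^2+T_+\ge\frac14W_+'+2aQ^2\widetilde R_+u^2$ on $x>x_0$, where
\[
\widetilde R_+=\tfrac14R_++\tfrac34y(X_++Y_+)-\frac{9Q^2}{16\beta}Y_+=c_1(X_+-Y_+)+c_2Y_+
\]
and
\begin{equation}\label{c12}
4c_1=3y+\frac{3-\beta}2-2p,\qquad16c_2=24y+8(1-p)-\frac{9Q^2}\beta .
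\end{equation}
The total derivatives contribute
\[
\int_{-\infty}^{x_0}W_+'\,dx+\frac14\int_{x_0}^\infty W_+'\,dx=\frac34W_+(x_0)\ge0 .
\]
Since $2Q^2=\frac12\xi^2e^{2P}$, it follows from \eqref{J1} that \eqref{J2} holds with $\widetilde R_+$ in place of $R_+$ on $x>x_0$. We claim that
\begin{equation}\label{claim}
\min(c_1,c_2)\ge\tfrac25\ \text{ on }[x_0,0],\qquad\min(c_1,c_2)\ge0\ \text{ on }[0,\infty).
\end{equation}
Assume this for the moment. As $X_+\ge Y_+$, we have $\widetilde R_+\ge\min(c_1,c_2)X_+$. So \eqref{inner} applies on all of $x<0$, with $s_+=\frac25$ and $s_-=2$. On $x>0$, \eqref{Rminus} gives $\Omega\ge\frac12a\xi^2e^{-2P}$. This proves the proposition.

To verify \eqref{claim}, put
\[
b=\frac{e^x}{100},\qquad q=\frac1{1+b}.
\]
Since $\epsilon\ge\frac1{100}$, \eqref{pQ} gives $p\le q\le1$ and $Q^2\le q^2+\frac14\xi^2$.

\smallskip\noindent{\it Case 3.1: $x_0\le x\le0$.}
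Here $1\le\xi\le3$ and $y\ge1$. Thus $c_1\ge\frac12$. Using $\xi^2\le3\xi$,
\[
c_2\ge\tfrac12+\xi-\tfrac9{16}\big(1+\tfrac14\xi^2\big)\ge\tfrac{37}{64}\xi-\tfrac1{16}>\tfrac12 .
\]

\smallskip\noindent{\it Case 3.2: $0\le x\le x_1$.}
We have
\[
4c_1\ge\frac3{1+x}-\frac{1-b}{1+b}=\frac{(4+x)b-(x-2)}{(1+x)(1+b)} .
\]
This is positive for $x\le2$. For $x>2$ it is positive because $e^x\ge e^3(x-2)>20(x-2)$.

Next, with $\Phi(x)=8q+9q^2$,
\[
16c_2\ge\frac{24}{1+x}+8-\Phi(x)-\frac94e^{-2x}.
\]
For $x\le1$ the right side is at least $20-17-\frac94>0$. For $x\le3$ we have $q\ge\frac45$, and $q'=-q(1-q)$ gives
\[
\Phi''=q(1-q)(8+20q-54q^2)<0 .
\]
At $x=\log(100/9)<2.41$ we have $q=0.9$, $\Phi=14.49$ and $\Phi'=-2.178$. By concavity,
\[
\Phi(x)\le14.49+2.178(2.41-x)\le21.92-2.178(1+x)\qquad(x\le3).
\]
Since $\frac94e^{-2}<0.31$, for $1\le x\le x_1$ we conclude that
\[
16c_2\ge\frac{24}{1+x}+2.178(1+x)-14.23\ge2\sqrt{52.272}-14.23>0 .
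\]

\smallskip\noindent{\it Case 3.3: $x>x_1$.}
Here $y\ge\beta/2$. By \eqref{adef}, and because $e^\tau\ge e\tau$ and $e^{1+x_1}=e^{200/51}>50$,
\[
\rho:=1/\beta=1+1.02\,\tau+0.0101\,\tau^2,\qquad b\ge\tau/2 .
\]
We have $4c_1\ge\beta+\frac32-2q$. If $\tau\le\frac23$ then $\beta\ge\frac12$, and if $\tau\ge\frac23$ then $q\le\frac34$. In both cases $c_1\ge0$.

For $c_2$, put $v=\rho q$, so that $\rho(1-q)=bv$. Then
\[
16\rho\,c_2\ge12-(9v^2-8bv)-\tfrac94(\rho\xi)^2 .
\]
Now
\[
(1+b)\Big(\frac87+\frac{4b}9\Big)-\rho\ge\Big(1+\frac\tau2\Big)\Big(\frac87+\frac{2\tau}9\Big)-\rho\ge\frac17-0.23\,\tau+0.1\,\tau^2>0,
\]
where the last step uses $0.23^2<0.4/7$. Hence $0\le v\le\frac87+\frac49b$. The convex function $9v^2-8bv$ takes the values $0$ and $\frac{576}{49}-\frac{16}9b^2$ at the ends of this interval, so it is at most $\frac{576}{49}<11.76$. Finally, $\rho\le1.02e^\tau$ gives $\rho\xi\le1.02e^{-x_1}<0.1$. Thus $16\rho\,c_2\ge12-11.76-0.03>0$, and \eqref{claim} is proved.
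\end{proof}

\begin{rem}
The value of $\Lambda$ has not been optimized, but the argument as it stands does not reach $\la=1$. For small $\epsilon$, both $p$ and $Q$ are close to $1$ in the long region $1\ll x\ll\log(1/\epsilon)$. If $\beta=1$ there, then $c_1\ge0$ requires $y\ge\frac13-o(1)$, whereas $\kappa\le0$ requires $y'\le-y^2$. These conditions are incompatible on long intervals.
\end{rem}

\subsection{Scattering and conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{main} and of Theorem~\ref{all}(2), (3)]
The solution is global by Theorem~\ref{all}(1). Let $I=[t_0,\infty)$ in the setting of Theorem~\ref{all}(2), and let $I=\R$ in the other two. In each setting, \eqref{hyp} holds for every $t\in I$. For Theorem~\ref{all}(3) this is because \eqref{basic} and \eqref{excess} give $e^r\fy^2\le18\D$.

Apply Proposition~\ref{coercive} with the set $K$ of Proposition~\ref{origin}. By \eqref{Jbound}, $\int_I\int_K\fy^2\,dr\,dt\lesssim\D$. Then \eqref{mor0}, Lemma~\ref{interp} and \eqref{excess} yield
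\begin{equation}\label{final}
\int_IM(\fy)\,dt\lesssim\D,\qquad\|\fy\|_{Z(I)}^3\lesssim\D^{3/2}.
\end{equation}
In particular, \eqref{bounds} holds.

To prove scattering, we split the nonlinearity into a part in $L^1_tL^2$ and a part in the space dual to \eqref{led}. This is a standard device; see for instance \cite{DG}. Let $\mathcal U(t)$ be the unitary group of the free equation on $\HH$. Let $\vec\phi(t)=\mathcal U(t)\vec\phi_0$ with $\|\vec\phi_0\|_\HH=1$. For $[t_1,t_2]\subset I$, Duhamel's formula gives
\[
\big\langle\mathcal U(-t_2)\vec\fy(t_2)-\mathcal U(-t_1)\vec\fy(t_1),\vec\phi_0\big\rangle_\HH=-\int_{t_1}^{t_2}\langle N(\fy),\phi_t\rangle\,dt .
\]
By \eqref{Nbound}, $|N(\fy)|\le C_\D\big(|\fy|^3/S^2+|\fy|/\cosh^2r\big)$. Also $\|\fy/\cosh r\|_{L^2}^2\le M(\fy)$. We use $\|\phi_t\|_{L^2}\le1$ for the first part of $N$ and \eqref{led} for the second. Taking the supremum over $\vec\phi_0$, we obtain
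\[
\|\mathcal U(-t_2)\vec\fy(t_2)-\mathcal U(-t_1)\vec\fy(t_1)\|_\HH\le C_\D\bigg(\|\fy\|_{Z([t_1,t_2])}^3+\Big(\int_{t_1}^{t_2}M(\fy)\,dt\Big)^{1/2}\bigg).
\]
By \eqref{final}, the right side tends to zero as $t_1,t_2\to+\infty$. So $\mathcal U(-t)\vec\fy(t)$ converges in $\HH$, which means that $\psi$ scatters to $P_\la$. When $I=\R$, the same argument applies as $t\to-\infty$.
\end{proof}

\end{document}
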